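\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{\bf Quantitative Breuer--Major Theorems for Gibbs Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sums $\sum_k f(X_k)$ over boxes of volume $N$, where $X$ is obtained from a
stationary Gaussian field, possibly with long memory, by adding a convex local interaction
of arbitrary strength. The main example is the massless Ginzburg--Landau interface. We
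prove that the Breuer--Major theorem holds for these non-Gaussian fields and for all
square-integrable $f$. The Hermite rank is replaced by the order of vanishing of
$t\mapsto\E[f(X_0+t)]-\E[f(X_0)]$, and the summability condition is unchanged. For smooth
observables we obtain total variation bounds in terms of the covariance of the underlying
Gaussian field. They have the orders found by Nourdin, Peccati and Podolskij without
interaction, and give the rate $N^{-1/2}$ for observables of the gradient of the
interface. The proofs combine Stein's method, Malliavin calculus for a Langevin dynamics,
and an $L^p$ estimate for singular integral equations with random coefficients.
\end{abstract}

\section{Introduction}

Fix $d\ge1$ and let $X=(X_k)_{k\in\Z^d}$ be a real stationary random field. Write
$\Lambda_n=\{1,\dots,n\}^d$ and $N=n^d$. Given $f$ with $\E[f(X_0)^2]<\infty$, set
\begin{equation}\label{sn}
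T_n=\sum_{k\in\Lambda_n}\{f(X_k)-\E[f(X_k)]\},\qquad \sigma_n^2=\Var T_n,\qquad
S_n=T_n/\sigma_n .
\end{equation}
When $X$ is standard Gaussian, the behaviour of $T_n$ is governed by the {\sl Hermite rank}
of $f$, the smallest $q\ge1$ such that $\E[f(X_0)H_q(X_0)]\ne0$. Here $H_q$ is the $q$th
Hermite polynomial.

\begin{theo}[Breuer and Major \cite{BM}]\label{thBM}
Let $X$ be centered Gaussian with covariance $r$ and $r(0)=1$. If $f$ has Hermite rank $q$
and $\sum_k|r(k)|^q<\infty$, then $N^{-1/2}T_n$ converges in law to a centered Gaussian
variable.
\end{theo}

For $q\ge2$ the theorem allows correlations that are not summable. When they decay too
slowly, the non-central theorems of Dobrushin and Major \cite{DM} and Taqqu \cite{Ta} take
over. Nourdin, Peccati and Podolskij \cite{NPP} made Theorem \ref{thBM} quantitative by
means of Malliavin calculus and Stein's method. Sharper and total variation bounds appear in
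\cite{BBNP,NZ,NPY,NNP}; see \cite{MPZ} for recent work on the functional version.

These results rest on the Wiener chaos expansion, which relates the correlations of $f(X)$
to the powers of $r$. The long-range correlated fields of statistical mechanics are Gibbs
fields, and for them no such formula is available. This raises the following question.

\begin{quotation}
\noindent{\bf Problem.} {\sl Do the Breuer--Major criterion and its error bounds survive
when the Gaussian field is replaced by an interacting field with long-range correlations?}
\end{quotation}

A non-Gaussian theory exists for linear processes, whose independent innovations provide a
substitute for the chaos expansion; see Surgailis \cite{Su} and Ho and Hsing \cite{HH}. The
classical central limit theorems for Gibbs fields, such as those of K\"unsch \cite{Ku} and
Newman \cite{Ne}, require summable correlations. They do not apply to the basic massless
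model, the Ginzburg--Landau interface with formal Hamiltonian
\begin{equation}\label{GL}
\sum_{x\sim y}V_0(\varphi_x-\varphi_y),\qquad V_0\text{ uniformly convex}
\end{equation}
(see \cite{Fu}). For this model, the central limit theorem for {\sl linear} statistics is
due to Naddaf and Spencer \cite{NS} and to Giacomin, Olla and Spohn \cite{GOS}. Conlon and
Spencer \cite{CS} bounded third cumulants in dimension two under a restriction on the
oscillation of $V_0''$. Armstrong and Wu \cite{AW} developed a quantitative homogenization
theory, and Deuschel and Rodriguez \cite{DR} found the scaling limit of the squared field in
dimension three. We know of no analogue of Theorem \ref{thBM} for \eqref{GL}.

The aim of this paper is to answer the Problem positively for convex interactions. Our class
of fields contains \eqref{GL} and interacting versions of fractional noises, and the
interaction is {\sl not} assumed to be small. We prove a central limit theorem for all
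square-integrable $f$ under the condition $\sum_k|r(k)|^q<\infty$, where $r$ is the
covariance of the field {\sl before} the interaction is added and $q$ is the rank of $f$
with respect to the interacting field. For smooth observables we recover the rates of
\cite[Example 2.5]{NPP}, in total variation.

The proof starts from a Helffer--Sj\"ostrand representation of covariances \cite{HS}, and
follows the pattern of the second order Poincar\'e inequalities of Chatterjee \cite{Ch} and
Nourdin, Peccati and Reinert \cite{NPR}. The chaos expansion is replaced by iterated
Poincar\'e inequalities, a device used for concentration by Adamczak and Wolff \cite{AdW}.
The interaction creates a further term, which is small only if the solution of a singular
integral equation with rough random coefficients is spread out in space. Perturbative
arguments give the required $L^p$ bounds only for weak interactions. Proposition \ref{key}
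gives them in general. Its proof adapts to a non-local evolution equation the absorption
scheme of quantitative homogenization, due to Gloria and Otto \cite{GO}; see also \cite{JO},
and \cite{No} for normal approximation in that field. Weighted estimates for singular
integrals were used for \eqref{GL} in \cite{CS}.

Section \ref{main} states the results and gives examples. Section \ref{tools} collects the
tools, and Section \ref{proofs} contains the proofs.

\section{Statement of the main results}\label{main}

We write $|k|$ for the supremum norm on $\Z^d$ and $\jb k=1+|k|$. A point of the torus
$\T=(\Z/L\Z)^d$ is identified with a representative of smallest norm.

Fix a finitely supported filter $D:\Z^d\to\R^m$, acting by
$(D\varphi)_x=\sum_uD(u)\varphi_{x-u}$, and a function $V:\R^m\to\R$. Let $R=R_L$ be a
non-negative definite convolution operator on $\ell^2(\T)$ with kernel $r_L$. We consider
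the Gibbs measure
\begin{equation}\label{gibbs}
\mu_L(d\varphi)=\frac1{Z_L}\exp\Big(-\sum_{x\in\T}V((D\varphi)_x)\Big)\,
\mathcal N(0,R)(d\varphi).
\end{equation}
In the following assumptions, the constant $\kappa\ge1$ and the even function
$\theta:\Z^d\to[0,\infty)$, with $\theta(0)\ge1$, do not depend on $L$.
\begin{description}
\item[(A1)] $V$ is even, convex and smooth, and each of its derivatives of order at least
two is bounded.
\item[(A2)] The operator $\Pi=DRD^*$ has norm at most $\kappa$ on $\ell^2$ and on $\ell^4$,
and its matrix-valued kernel satisfies $|\Pi(k)|\le\kappa\jb k^{-d}$.
\item[(A3)] $|r_L(k)|\le\theta(k)$ for all $k\in\T$.
\item[(A4)] $R\ge\kappa^{-1}I$.
\end{description}
Assumption (A2) says that the interaction sees only a filtered version of the field, such as
its gradient, with bounded spectral density. Assumption (A4) is used only for non-smooth
observables and for lower bounds on variances.

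A field $X$ on $\Z^d$ is {\sl admissible} if it is the limit in law of measures $\mu_L$
satisfying (A1)--(A3), along a sequence $L\to\infty$. Such limits exist, since $\mu_L$ is
centered with variances at most $\theta(0)$ by the Poincar\'e inequality. They are stationary.
We set $Y=DX$.

Every centered stationary Gaussian field is admissible: take $V=0$, $D=0$, $L$ even and
$r_L(k)=r(k)\prod_i(1-2|k_i|/L)_+$. In this case (A4) holds if the spectral density is
bounded below.

We allow observables $F(X_k,Y_k)$, and define $T_n,\sigma_n,S_n$ for them as in \eqref{sn}.
Let $\partial_0$ be the derivative in the first variable. A smooth $F:\R^{1+m}\to\R$ has
{\sl rank at least $q$} if
\begin{equation}\label{rank}
\E[\partial_0^jF(X_0,Y_0)]=0,\qquad 1\le j<q .
\end{equation}
This corresponds to the power rank of \cite{HH}. The next statement extends the definition
to square-integrable functions of $X_0$.

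\begin{prop}\label{dens}
Let $X$ be admissible and assume {\rm(A4)}. Then $X_0$ has a smooth positive density $\rho$,
and $h_j=(-1)^j\rho^{(j)}/\rho$ belongs to $L^2(\rho)$ for every $j\ge1$.
\end{prop}

We say that $f\in L^2(\rho)$ has rank at least $q$ if $\E[f(X_0)h_j(X_0)]=0$ for
$1\le j<q$. For smooth $f$ with polynomially bounded derivatives this agrees with
\eqref{rank}. For a standard Gaussian field, $h_j=H_j$.

\medskip
\noindent{\bf Notation for the bounds.} For $F$ of class $C^{q\vee2}$, put
\[
[F]_q=|\nabla F(0)|+\max_{2\le j\le q\vee2}\|\nabla^jF\|_\infty .
\]
Fix $\tau\in(1,2)$. Set $\gamma_n=N^{-1/2}$ if $q=1$ and, if $q\ge2$,
\begin{equation}\label{gamma}
\theta_{e,n}=\Big(\frac1N\sum_{|k|<n}\theta(k)^{e\tau}\Big)^{1/\tau},\qquad
\gamma_n=\max_{1\le e\le q/2}\Big(\theta_{e,n}\sum_{|k|<n}\theta(k)^{q-e}\Big)^{1/2}.
\end{equation}
For $\tau=1$ these would be, up to constants, the coefficients $\gamma_{n,q,e}$ of
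\cite{NPP}. Let $Z\sim N(0,1)$. We write $d_{TV}$ and $d_W$ for the total variation and
Wasserstein distances, and $\Delta(S)=d_{TV}(S,Z)+d_W(S,Z)$. Constants denoted by $C$ or $c$
may depend on $d,D,V,\kappa,q,\tau$ and $\sum_k\theta(k)^q$, but never on $n$ or $L$.

\begin{theo}[Quantitative Breuer--Major theorem for Gibbs fields]\label{mainth}
Let $X$ be admissible, and let $n\ge1$ be such that $\sigma_n>0$.

\noindent{\bf(1)} If $F$ depends only on $Y_k$ and $[F]_1<\infty$, then
\[
\Delta(S_n)\le C\,[F]_1^2\,\frac{N}{\sigma_n^2}\,N^{-1/2}.
\]
Here {\rm(A3)} is not needed, and it suffices that $Y$ converges in law as $L\to\infty$.

\noindent{\bf(2)} Assume that $\sum_k\theta(k)^q<\infty$. If $F$ has rank at least $q$ and
$[F]_q<\infty$, then $\sigma_n^2\le C[F]_q^2N$ and
\[
\Delta(S_n)\le C\,[F]_q^2\,\frac{N}{\sigma_n^2}\,\gamma_n .
\]

\noindent{\bf(3)} Assume {\rm(A4)} and $\sum_k\theta(k)^q<\infty$. Let $f\in L^2(\rho)$ be
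non-constant, with rank at least $q$. There are positive constants $c_f,C_f$ such that, for
every $n\ge1$, $c_fN\le\sigma_n^2\le CN\|f\|^2_{L^2(\rho)}$ and
\[
d_W(S_n,Z)\le C_f\inf_{\tilde f}\big\{\|f-\tilde f\|_{L^2(\rho)}+[\tilde f]_q^2\,\gamma_n\big\},
\]
where the infimum runs over smooth functions $\tilde f:\R\to\R$ of rank at least $q$.
\end{theo}

The order $N^{-1/2}$ in (1), and in (2) for $q=1$, cannot be improved, since it is attained
by independent variables. To see that the other bounds tend to zero, we use a variant of
\cite[Lemma 2.3]{NPP}.

\begin{lem}\label{lemconv}
If $\sum_k\theta(k)^q<\infty$, then $\gamma_n\to0$.
\end{lem}
\begin{proof}
For $0<a<q$ and $M\ge1$, H\"older's inequality gives
\[
N^{-1}\sum_{|k|<n}\theta(k)^a\le C_MN^{-1}+CN^{-a/q}\Big(\sum_{|k|>M}\theta(k)^q\Big)^{a/q}.
\]
Hence the left-hand side is $o(N^{-a/q})$. Apply this with $a=e\tau$ and $a=q-e$.
\end{proof}

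Smooth compactly supported functions of rank at least $q$ are dense among square-integrable
functions of rank at least $q$ (see Section \ref{pf3}). We thus obtain the announced
extension of Theorem \ref{thBM}.

\begin{cor}[Breuer--Major theorem for Gibbs fields]\label{corBM}
Let $X$ be admissible, and assume {\rm(A4)} and $\sum_k\theta(k)^q<\infty$. For every
non-constant $f\in L^2(\rho)$ of rank at least $q$, the variance $\sigma_n^2$ is of order $N$
and $d_W(S_n,Z)\to0$. If moreover $[f]_q<\infty$, then $d_{TV}(S_n,Z)=O(\gamma_n)$.
\end{cor}

The interaction does not move the threshold between the two regimes of the variance.

\begin{prop}\label{sharp}
Let $X$ be admissible, and assume {\rm(A4)} and $r_L(k)\ge c\jb k^{-\alpha}$ on $\T$, where
$0<\alpha q<d$. If $f\in L^2(\rho)$ and $\E[f(X_0)h_q(X_0)]\neq0$, then
$\sigma_n^2\ge c_fN^{2-q\alpha/d}$.
\end{prop}

\begin{ex}[Covariances with polynomial decay]\label{ex1}
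Let $D=\nabla$ be the discrete gradient, let $V$ satisfy (A1), and take
\[
R=(\nabla^*\nabla+L^{-2})^{-s},\qquad 0<s\le1 .
\]
Then (A4) holds. The symbol of $\Pi$ has derivatives of order $j$ bounded by
$C_j(|\xi|+L^{-1})^{-j}$. So (A2) follows from the Mikhlin theorem and the usual kernel
estimates \cite[Ch.~VI]{St}, by periodization. If $2s<d$, the heat kernel representation of
$R$ shows that $r_L(k)$ is of order $\jb k^{-\beta d}$, with $\beta=1-2s/d$.

Corollary \ref{corBM} therefore applies when $q\beta>1$. For $\tau$ close to $1$,
\begin{equation}\label{rates}
\gamma_n\le C\begin{cases}
N^{-\beta/2}, & 1/(q-1)<\beta<1,\\
N^{-\beta/2}\sqrt{\log(1+N)}, & \beta=1/(q-1),\\
N^{(1-q\beta)/2}, & 1/q<\beta<1/(q-1).
\end{cases}
\end{equation}
For $d=1$ and $s=H-1/2$ we get an interacting fractional noise of Hurst index $H>1/2$. The
condition reads $H<1-1/(2q)$, and \eqref{rates} gives the orders obtained for Gaussian
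Hermite variations in \cite[Examples 2.5 and 2.6]{NPP}.
\end{ex}

\begin{ex}[The Ginzburg--Landau interface]
Let $V_0$ be even and smooth, with $V_0''\ge1$ and bounded derivatives of every order at
least two. In Example \ref{ex1} take $s=1$ and $V(y)=\sum_i(V_0(y_i)-y_i^2/2)$. Then $\mu_L$
has the Hamiltonian \eqref{GL} plus the vanishing mass term $\|\varphi\|_2^2/(2L^2)$. For
$d\ge3$ its limit points are centered stationary Gibbs states of \eqref{GL}. The central limit
theorem holds for all non-constant $f\in L^2(\rho)$ of rank at least $q$, as follows.
\[
\begin{array}{c|c|c}
\text{dimension}&q&\text{total variation rate when }[f]_q<\infty\\ \hline
d=3&4&n^{-1/2}\sqrt{\log n}\\
d=4&3&n^{-1}\sqrt{\log n}\\
d\ge5&2&n^{2-d/2}
\end{array}
\]
Even functions have rank at least two. Hence, for $d\ge5$ and $h>0$, the volume of
$\{k\in\Lambda_n:|X_k|>h\}$ is asymptotically normal. Mollifying the indicator in (3) gives
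the Wasserstein bound $O(\gamma_n^{1/9})$.

Translates of $\nabla$ may be appended to $D$ without affecting the assumptions. So (1)
covers every local $C^2$ function of the gradient with bounded second derivatives, in every
dimension $d\ge1$. The rate is $N^{-1/2}$ whenever the variance is of order $N$.
\end{ex}

We normalize by the true variance and do not identify a limit of $\sigma_n^2/N$. The
borderline case $q\beta=1$ and the limit laws for $q\beta<1$ are not treated. We do not claim
that \eqref{rates} is optimal: for $V=0$, better bounds are known in several cases
\cite{BBNP,NZ,NNP}.

\section{Toolbox}\label{tools}

We denote by $\|\cdot\|_p$ the norm of $\ell^p$, by $\|\cdot\|_2$ also the Euclidean norm of
a tensor, by $\|\cdot\|$ the operator norm, and by $\|\cdot\|_{S_p}$ the Schatten norm. We
enlarge $\kappa$ so that $\nabla^2V\le\kappa I$. The exponent $p$ is always an even integer,
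and constants may depend on it.

\subsection{Poincar\'e inequalities}

Let $z$ be a random vector in a Euclidean space, with density proportional to $e^{-H}$ and
$\nabla^2H\ge I$. By Caffarelli's theorem \cite{Ca}, $z$ is the image of a standard Gaussian
vector under a $1$-Lipschitz map. Let $G$ be a $C^1$ map with polynomially bounded
derivative and values in a finite-dimensional normed space. Pisier's inequality
\cite[Theorem 2.2]{Pi} gives
\[
\|G(z)-\E G(z)\|_{L^p}\le\frac\pi2\Big\|\sum_ag_a\,\partial_aG(z)\Big\|_{L^p},
\]
where $g$ is standard Gaussian and independent of $z$. (The Lipschitz map replaces $g$ by a
Gaussian vector of smaller conditional covariance, which by Jensen's inequality decreases the
norm.) For tensor-valued $G$ with the Euclidean norm, this yields
\begin{equation}\label{P1}
\|G-\E G\|_{L^p}\le C\|\nabla G\|_{L^p}.
\end{equation}
For matrix-valued $G$, the non-commutative Khintchine inequality \cite{LP} yields
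\begin{equation}\label{P2}
\|G-\E G\|_{L^p(S_p)}\le C\big(\|(\nabla G)_{\rm row}\|_{L^p(S_p)}
+\|(\nabla G)_{\rm col}\|_{L^p(S_p)}\big).
\end{equation}
The matrices on the right are obtained from the tensor $\nabla G$ by adjoining the new index
to the row index or to the column index of $G$.

\subsection{Estimates via the Langevin dynamics and Stein's method}

Put $\HH=\ell^2(\T)$ and $K=DR^{1/2}$, so that $KK^*=\Pi$. Under $\mu_L$ we can write
$X=R^{1/2}z$ and $Y=Kz$, where $z\in\HH$ has density proportional to $e^{-H}$ with
\[
H(z)=\tfrac12\|z\|_2^2+\sum_{x\in\T}V((Kz)_x).
\]
Thus $\nabla^2H=I+K^*AK$, where $A$ is multiplication by the matrices $\nabla^2V(Y_x)$ and
$0\le A\le\kappa$. Let $W$ be a two-sided Brownian motion in $\HH$. Since $\nabla H$ is
Lipschitz and strongly monotone, the equation
\[
dz_t=-\nabla H(z_t)\,dt+\sqrt2\,dW_t,\qquad t\in\R,
\]
has a unique stationary solution. It is a function of $W$, and each $z_t$ has the law of $z$.
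Write $A_t$ for the value of $A$ at $z_t$, and define $Q_{t,s}$, $t\ge s$, by
\[
\partial_tQ_{t,s}=-(I+K^*A_tK)Q_{t,s},\qquad Q_{s,s}=I .
\]
Then $\|Q_{t,s}\|\le e^{-(t-s)}$. For $a\in\HH$, the function $y_t=KQ_{t,0}a$ solves
\begin{equation}\label{forward}
\dot y_t=-y_t-\Pi A_ty_t .
\end{equation}

Let $\delta$ denote the derivative with respect to $W$ in a Cameron--Martin direction
$\int_0^\cdot h_sds$, where $\|h\|_{L^2(\R;\HH)}\le1$. We have
$\delta z_t=\sqrt2\int_{-\infty}^tQ_{t,s}h_s\,ds$, so $\|\delta z_t\|_2\le1$ for all $t$. As
$\nabla^3V$ is bounded, it follows that
\begin{equation}\label{deltaA}
|\langle y,(\delta A_t)y'\rangle|\le C\,\big\||y||y'|\big\|_2,
\qquad y,y'\in\ell^2(\T;\R^m),
\end{equation}
where $|y||y'|$ is the pointwise product of the Euclidean norms in $\R^m$. The Poincar\'e
inequality on Wiener space (see \cite{NPR}) states that, for $G\in\mathbb D^{1,p}$,
\begin{equation}\label{P3}
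|\delta G|\le\Xi\ \text{ for all such }h
\quad\Longrightarrow\quad\|G-\E G\|_{L^p}\le C\|\Xi\|_{L^p}.
\end{equation}

Now let $T:\HH\to\R$ be of class $C^2$ with bounded Hessian. Define the stationary processes
\[
J_t=\nabla T(z_t),\qquad M_t=\nabla^2T(z_t),\qquad
U_t=\int_t^\infty Q_{s,t}^*J_s\,ds,\qquad b_t=KU_t .
\]
Note that $\|U_0\|_{L^p}\le\|J_0\|_{L^p}$. Differentiation in time gives
$-\dot U_t+(I+K^*A_tK)U_t=J_t$, whence
\begin{equation}\label{backward}
-\dot b_t+b_t+\Pi A_tb_t=KJ_t .
\end{equation}
Applying $\delta$ to the equation for $U$, we find
\[
\delta U_0=\int_0^\infty Q_{t,0}^*\big(M_t\,\delta z_t-K^*(\delta A_t)b_t\big)\,dt .
\]
By \eqref{deltaA}, almost surely and for all $a\in\HH$,
\begin{equation}\label{deltaU}
|\langle a,\delta U_0\rangle|\le\int_0^\infty
\Big(\|M_tQ_{t,0}a\|_2+C\big\||KQ_{t,0}a||b_t|\big\|_2\Big)dt .
\end{equation}
For fixed $L$, the variables $J_0$, $A_0$ and $U_0$ are continuously differentiable along
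Cameron--Martin directions, and they and their derivatives have moments of all orders. Hence
\eqref{P3} applies to polynomials in their coordinates.

\begin{prop}\label{stein}
If $\sigma^2=\Var T(z)>0$ and $S=(T(z)-\E T(z))/\sigma$, then
\[
\Delta(S)\le\frac C{\sigma^2}\Big(\|J_0\|_{L^4}\big\|\|M_0\|\big\|_{L^4}
+\int_0^\infty\Big(\E\big\||KQ_{t,0}J_0||b_t|\big\|_2^2\Big)^{1/2}dt\Big).
\]
\end{prop}
\begin{proof}
Let $(P_t)$ be the semigroup of the dynamics. We have
${\rm Cov}(G,T)=\int_0^\infty\E\langle\nabla G,\nabla P_tT\rangle dt$ for Lipschitz $G$, and
$\nabla P_tT(z_0)=\E[Q_{t,0}^*J_t\mid z_0]$. Put $\Gamma=\langle J_0,U_0\rangle$ and evaluate
$S$ at $z_0$. Then $\E\Gamma=\sigma^2$ and
\[
\E[S\psi(S)]=\sigma^{-2}\E[\psi'(S)\Gamma]
\]
for every $C^1$ function $\psi$ with bounded derivative. The solutions of Stein's equation for
$d_{TV}$ and $d_W$ have derivatives bounded by $2$ and $1$ respectively
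\cite[Ch.~3]{NPbook}. Hence $\Delta(S)\le3\sigma^{-2}\sqrt{\Var\Gamma}$. Finally,
\[
\delta\Gamma=\langle M_0\delta z_0,U_0\rangle+\langle J_0,\delta U_0\rangle .
\]
Use \eqref{deltaU} with $a=J_0$, then \eqref{P3} with $p=2$, and stationarity.
\end{proof}

\subsection{Weighted estimates}

The next three lemmas are deterministic. All operators act on $\ell^2(\T;\R^m)$.

\begin{lem}\label{prop}
There is $\delta_0=\delta_0(\kappa)\in(0,1)$ with the following property. Let $P$ and $A_t$
be self-adjoint, with $0\le P\le2\kappa$, $0\le A_t\le\kappa$ and $A_t$ continuous in $t$.
Let $\|E\|\le\delta_0$. Then every solution of $\dot y_t=-y_t-(P+E)A_ty_t$ satisfies
$\|y_t\|_2\le Ce^{-(t-s)/2}\|y_s\|_2$ for $t\ge s$.
\end{lem}
\begin{proof}
We may take $s=0$. If $E=0$, then $y_t=e^{-t}y_0+P^{1/2}w_t$, where $w_0=0$ and
\[
\dot w_t=-(I+P^{1/2}A_tP^{1/2})w_t-e^{-t}P^{1/2}A_ty_0 .
\]
Thus $\|w_t\|_2\le Cte^{-t}\|y_0\|_2$, and so $\|y_t\|_2\le C_0e^{-3t/4}\|y_0\|_2$. For
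general $E$, Duhamel's formula and Gronwall's lemma multiply this bound by
$e^{C_0\kappa\delta_0t}$. Take $\delta_0\le1/(4C_0\kappa)$.
\end{proof}

The first part of the next lemma is a form of Stein's theorem on power weights \cite{St57}.

\begin{lem}\label{comm}
Let $P$ have a kernel with $|P(x,y)|\le\kappa\jb{x-y}^{-d}$, and let
$|\varepsilon|\le d/8$. Then
\[
\|\omega P\omega^{-1}-P\|\le C|\varepsilon|
\]
for $\omega(x)=\jb x^{\varepsilon}$. If $P(x,y)=0$ for $|x-y|>\ell'$, where $\ell'\geq1$, the
same holds for $\omega(x)=\jb x^\varepsilon e^{\varepsilon|x|/\ell'}$. The constant depends
only on $d$ and $\kappa$.
\end{lem}
\begin{proof}
Let $\lambda=\max(\jb x/\jb y,\jb y/\jb x)$. For the first weight,
$|\omega(x)/\omega(y)-1|\le|\varepsilon|\lambda^{d/8}\log\lambda$. So the kernel to be
estimated is dominated by $\kappa|\varepsilon|$ times the symmetric kernel
\[
\mathcal K(x,y)=\jb{x-y}^{-d}\lambda^{d/8}\log\lambda .
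\]
If $\lambda\le2$, then $|x-y|\le3\jb x$ and $\mathcal K\le C\jb{x-y}^{1-d}/\jb x$. If
$\lambda>2$, then $\mathcal K\le C\lambda^{d/4}\max(\jb x,\jb y)^{-d}$. Summing these bounds
gives $\sum_y\mathcal K(x,y)\jb y^{-d/2}\le C\jb x^{-d/2}$, and Schur's test proves the first
claim.

Conjugation by $e^{\varepsilon|x|/\ell'}$ changes $P(x,y)$ by at most
$C|\varepsilon|\jb{x-y}^{1-d}/\ell'$ on $\{|x-y|\le\ell'\}$. This is a change of operator
norm at most $C|\varepsilon|$. The first claim applies to the conjugated kernel, which gives
the second.
\end{proof}

\begin{lem}\label{trunc}
There is an integer $M=M(d,\kappa)$ such that, for every integer $\ell\ge1$, one can write
$\Pi=\Pi_\ell+\Pi^\ell$ with the following properties. Both terms are self-adjoint
convolution operators with kernels bounded by $\kappa\jb k^{-d}$. The kernel of $\Pi^\ell$
vanishes for $|k|\le\ell$, and that of $\Pi_\ell$ vanishes for $|k|>\ell':=(2M+1)\ell$.
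Moreover, $\Pi_\ell=P+E$ with $0\le P\le2\kappa$ and $\|E\|\le\delta_0/2$.
\end{lem}
\begin{proof}
If $L\le2\ell'$, take $\Pi_\ell=\Pi$. Otherwise let $B_j=\{|k|\le j\}$, and let $\Pi_\ell$
have kernel $\chi(k)\Pi(k)$, where
\[
\chi=|B_{M\ell}|^{-1}\,{\bf 1}_{B_{(M+1)\ell}}*{\bf 1}_{B_{M\ell}} .
\]
The size and support properties are clear. Equip the dual group with its uniform probability.
The Fourier transform $\widehat\chi$ is real and even, and has mean $\chi(0)=1$. By the
Cauchy--Schwarz inequality and Plancherel's formula, its $L^1$ norm is at most
$(1+1/M)^{d/2}$. Hence the $L^1$ norm of its negative part $\widehat\chi_-$ tends to zero as
$M\to\infty$. Let $P$ and $-E$ have as symbols the convolutions of the symbol of $\Pi$ with
$\widehat\chi_+$ and $\widehat\chi_-$, and take $M$ large.
\end{proof}

\section{Proof of Theorem \ref{mainth}}\label{proofs}

\subsection{Preparation}\label{prep}

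It suffices to prove (1) and (2) under $\mu_L$, for $L>2n$, with \eqref{rank} holding for
$\mu_L$. Let us explain why.

The variables $X_0$ and $Y_0$ are centered because $V$ is even. By \eqref{P1}, all moments
of $Y_0$, and under (A3) those of $X_0$, are bounded uniformly in $L$. For the limit field,
the functionals $f\mapsto\E[f^{(j)}(X_0)]$, $1\le j<q$, are linearly independent on
$C_c^\infty(\R)$. Otherwise the characteristic function of $X_0$ would be annihilated by a
non-zero polynomial. We can therefore choose $\chi_i\in C_c^\infty(\R)$ with
\begin{equation}\label{dual}
\E[\chi_i^{(j)}(X_0)]={\bf 1}_{\{i=j\}},\qquad1\le i,j<q .
\end{equation}
Suppose that $F$ has rank at least $q$ for the limit field. By \eqref{dual} there are
coefficients $\epsilon_{i,L}\to0$ such that $F(x,y)-\sum_i\epsilon_{i,L}\chi_i(x)$ has rank
at least $q$ for $\mu_L$, when $L$ is large. For fixed $n$, the corresponding sums converge
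in law, together with their variances. Since $\Delta$ is lower semicontinuous under
convergence in law, bounds that are uniform in $L$ pass to the limit.

We now work on $\T$, under the assumptions of (1) or (2), and normalize $[F]_q=1$. In case
(1) we set $q=1$. We call {\sl short memory} the situation of (1), and that of (2) with
$q=1$. Write $X_x=\langle u_x,z\rangle$ and $Y_{x,i}=\langle v_{x,i},z\rangle$. The Gram
matrices of the vectors $u_x$ and $v_{x,i}$ are $R$ and $\Pi$. For $c\in\ell^2(\T)$, let
\[
T(z)=\sum_{x\in\T}c_xF(X_x,Y_x).
\]
The case of interest is $c={\bf 1}_{\Lambda_n}$.

\begin{lem}\label{deriv}
For every $c\in\ell^2(\T)$,
\begin{equation}\label{grad}
\|\nabla T\|_{L^p}\le C\|c\|_2\sum_{j=0}^{q-1}\|\nabla\partial_0^jF(X_0,Y_0)\|_{L^p}
\le C\|c\|_2 .
\end{equation}
Let $c={\bf 1}_{\Lambda_n}$ and $\mathcal M_p=\|\nabla^2T\|_{L^p(S_p)}$. In the short memory
case, $\|\nabla^2T\|\le C$ and $\mathcal M_p\le CN^{1/p}$. If $q\ge2$ and
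$2/p\le1-1/\tau$, then
\begin{equation}\label{hess}
\mathcal M_p+N^{1/p}\le C\sqrt N\,\gamma_n .
\end{equation}
\end{lem}
\begin{proof}
[Proof of \eqref{grad}] Define the tensors
\[
\Phi_j=\sum_xc_x\,\partial_0^jF(X_x,Y_x)\,u_x^{\otimes j},\qquad
\Psi_j=\sum_{x,i}c_x\,\partial_i\partial_0^jF(X_x,Y_x)\,u_x^{\otimes j}\otimes v_{x,i}.
\]
Then $\Phi_0=T$ and $\nabla\Phi_j=\Phi_{j+1}+\Psi_j$. In case (1), $\Phi_1=0$. By
\eqref{rank}, $\E\Phi_j=0$ for $1\le j<q$. Repeated use of \eqref{P1} gives
\[
\|\nabla T\|_{L^p}\le C\|\Phi_q\|_{L^p}+C\sum_{j<q}\|\Psi_j\|_{L^p}.
\]
The Gram matrix of $(u_x^{\otimes q})_x$ has entries $r_L(x-y)^q$, so its norm is at most
$\sum_k\theta(k)^q$. The Gram matrix of $(u_x^{\otimes j}\otimes v_{x,i})_{x,i}$ is the
entrywise product of $\Pi$ and a non-negative definite matrix with diagonal $r_L(0)^j$. By
Schur's product theorem, its norm is at most $\kappa\theta(0)^j$. Hence
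$\|\Psi_j\|_2^2$ for $j<q$, and $\|\Phi_q\|_2^2$, are bounded by
\[
C\sum_xc_x^2\sum_{j<q}|\nabla\partial_0^jF(X_x,Y_x)|^2 .
\]
Minkowski's inequality and stationarity give \eqref{grad}.

\smallskip
\noindent[Bounds on the Hessian] We have
\[
\nabla^2T=\Phi_2+\Psi_1+\Psi_1^*
+\sum_{x,i,i'}c_x\,\partial_i\partial_{i'}F(X_x,Y_x)\,v_{x,i}\otimes v_{x,i'} .
\]
The last term has bounded operator norm and rank at most $mN$, so its Schatten norm is at
most $CN^{1/p}$. In the short memory case the other terms either vanish or satisfy the same
estimates, because $\|R\|\le\sum_k\theta(k)$.

Let $q\ge2$. Apply \eqref{P2} to $\Phi_2$, then to the matrices formed from $\Phi_3$, and so
on until the order $q$ is reached. This is allowed since $\E\Phi_j=0$ for $j<q$. It remains to
bound finitely many matrices, each formed from $\Phi_q$ or from some $\Psi_j$, $1\le j<q$, by
dividing the tensor factors into two non-empty groups.

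Let $\mathcal G_e$ be the matrix with columns $u_x^{\otimes e}$, $x\in\Lambda_n$. Its Gram
matrix has entries $r_L(x-y)^e$. Put $a=p/(p-2)\le\tau$. Expanding the trace of the
$(p/2)$th power of the Gram matrix, and using Young's and H\"older's inequalities, we get
\[
\|\mathcal G_e\|^2\le\sum_{|k|<n}\theta(k)^e,\qquad
\|\mathcal G_e\|_{S_p}^2\le N^{2/p}\Big(\sum_{|k|<n}\theta(k)^{ea}\Big)^{1/a}
\le CN\theta_{e,n}.
\]
Up to transposition, a matrix formed from $\Phi_q$ is
$\mathcal G_e\mathcal D\mathcal G_{q-e}^*$, with $1\le e\le q/2$ and $\mathcal D$ diagonal and
bounded. Its Schatten norm is thus at most $C\sqrt N\gamma_n$. In a matrix formed from
$\Psi_j$, the group containing $v_{x,i}$ contributes a bounded operator, by the Gram estimate
above, and the other group contributes some $\mathcal G_e$ with $e\ge1$. Its Schatten norm is
at most $C(N\theta_{1,n})^{1/2}$, as $\theta$ is bounded. Finally, $\theta(0)\ge1$ gives
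\[
N^{2/p}\le N^{1-1/\tau}\le N\theta_{1,n}\le N\gamma_n^2 ,
\]
and \eqref{hess} follows.
\end{proof}

Together, \eqref{P1} and \eqref{grad} give the variance bound in (2).

\subsection{The effect of the interaction}

For a random field $y$ on $\T$, write $\tn y_p=(\E\sum_x|y(x)|^p)^{1/p}$. The energy estimate
gives only $\tn{b_0}_2\le C\sqrt N$, which would allow $b_0$ to concentrate on a few sites.
The next statement excludes this, whatever the strength of the interaction.

\begin{prop}\label{key}
Let $c={\bf 1}_{\Lambda_n}$. For every even $p\ge2$,
\begin{equation}\label{KJ}
\tn{KJ_0}_p\le C(\mathcal M_p+N^{1/p}).
\end{equation}
There is $p_0=p_0(d,\kappa)$ such that, for every even $p\ge p_0$,
\begin{equation}\label{bp}
\tn{b_0}_p\le C(\mathcal M_p+N^{1/p}).
\end{equation}
\end{prop}
\begin{proof}
Fix $\varepsilon\in(0,d/8]$ so small that the bound in Lemma \ref{comm} is at most
$\delta_0/2$, and take $p\geq p_0>2d/\varepsilon$. The integer $\ell$ will be chosen at the
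end. Until then, all constants are independent of $\ell$. By \eqref{backward} and Lemma
\ref{trunc},
\begin{equation}\label{split}
-\dot b_t+b_t+\Pi_\ell A_tb_t=\zeta_t,\qquad\text{where }\ \zeta_t=KJ_t-\Pi^\ell A_tb_t .
\end{equation}
Step (a) bounds $b$ by $\zeta$, with a loss slightly smaller than $\ell^{d/2}$. Steps (b) and
(c) bound $\zeta$, with a gain of almost $\ell^{-d/2}$ in the term that involves $b$.

\smallskip
{\bf(a)} {\it The local estimate.} Let
$\varpi_x(y)=\jb{y-x}^{-\varepsilon}e^{-\varepsilon|y-x|/\ell'}$. Multiplication by
$\varpi_x$ commutes with $A_t$. By Lemmas \ref{comm} and \ref{trunc},
$\varpi_x\Pi_\ell\varpi_x^{-1}=P+E$ with $0\le P\le2\kappa$ and $\|E\|\le\delta_0$. Multiply
\eqref{split} by $\varpi_x$ and apply Lemma \ref{prop} backwards in time. Duhamel's formula
gives
\[
|b_0(x)|\le\|\varpi_xb_0\|_2\le C\int_0^\infty e^{-t/2}\|\varpi_x\zeta_t\|_2\,dt .
\]
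The boundary term at infinity vanishes because $b$ is stationary. Now
$\|\varpi_x\zeta_t\|_2^2=(\varpi_0^2*|\zeta_t|^2)(x)$ and
$\|\varpi_0^2\|_1\le C\ell^{d-2\varepsilon}$. Young's inequality in $\ell^{p/2}$ and
stationarity yield
\begin{equation}\label{stepa}
\tn{b_0}_p\le C\ell^{d/2-\varepsilon}\,\tn{\zeta_0}_p .
\end{equation}

{\bf(b)} {\it The mean of $\zeta_0$.} For the moment let $c\in\ell^2(\T)$ be arbitrary. The
map $c\mapsto\E\zeta_0$ is linear. It commutes with translations, because the law of the
process $(z_t)$ is translation invariant. By \eqref{grad},
\[
\|\E\zeta_0\|_2\le C\|J_0\|_{L^2}\le C\|c\|_2 .
\]
So this map is a Fourier multiplier with symbol bounded by $C$. The Hausdorff--Young
inequality gives $\|\E\zeta_0\|_p\le C\|\widehat c\,\|_{L^{p/(p-1)}}$, for the uniform
probability on the dual group. When $c={\bf 1}_{\Lambda_n}$ we have
$|\widehat c(\xi)|\le\prod_i\min(n,\pi/|\xi_i|)$, and hence
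\begin{equation}\label{stepb}
\|\E\zeta_0\|_p\le CN^{1/p}.
\end{equation}
The same argument gives $\|\E KJ_0\|_p\le CN^{1/p}$, for all $p\ge2$.

\smallskip
{\bf(c)} {\it The fluctuations of $\zeta_0$.} Fix one of the $m$ components, and let $e_x$ be
the corresponding unit vector at the site $x$. By Jensen's inequality, every matrix $G$
satisfies
\begin{equation}\label{columns}
\sum_x\|Ge_x\|_2^p\le\|G\|_{S_p}^p,\qquad p\ge2 .
\end{equation}
Since $|\delta\langle e_x,KJ_0\rangle|\le\|M_0K^*e_x\|_2$, the inequalities \eqref{P3} and
\eqref{columns} give $\tn{KJ_0-\E KJ_0}_p\le C\mathcal M_p$ for all even $p$. With step (b),
this proves \eqref{KJ}.

For the second part of $\zeta_0$, put $\eta_x=\Pi^\ell e_x$. Then
\[
\delta\langle e_x,\Pi^\ell A_0b_0\rangle
=\langle\eta_x,(\delta A_0)b_0\rangle+\langle K^*A_0\eta_x,\delta U_0\rangle .
\]
Let $y^x_t=KQ_{t,0}K^*A_0\eta_x$. By \eqref{deltaA} and \eqref{deltaU}, the absolute value of
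this derivative is at most
\begin{equation}\label{three}
\int_0^\infty\|M_tQ_{t,0}K^*A_0\Pi^\ell e_x\|_2\,dt
+C\big\||\eta_x||b_0|\big\|_2+C\int_0^\infty\big\||y_t^x||b_t|\big\|_2\,dt .
\end{equation}
As a function of $x$, the first term has $\tn\cdot_p$ norm at most $C\mathcal M_p$. This
follows from \eqref{columns} and $\|Q_{t,0}K^*A_0\Pi^\ell\|\le Ce^{-t}$.

For the other two terms, let $\omega_x(y)=\jb{y-x}^{\varepsilon/2}$. The size and support of
the kernel of $\Pi^\ell$ give
\[
\|\omega_x\eta_x\|_2\le C\ell^{-d/2+\varepsilon/2}.
\]
The function $y^x_t$ solves \eqref{forward} with initial value $\Pi A_0\eta_x$. By Lemma
\ref{comm}, $\omega_x\Pi\omega_x^{-1}=\Pi+E$ with $\|E\|\le\delta_0$. Lemma \ref{prop}
therefore gives the deterministic bound
\[
\|\omega_xy_t^x\|_2\le Ce^{-t/2}\ell^{-d/2+\varepsilon/2}.
\]
Consequently,
\[
\big\||y_t^x||b_t|\big\|_2\le\|\omega_xy^x_t\|_2\,\|b_t/\omega_x\|_\infty
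\le Ce^{-t/2}\ell^{-d/2+\varepsilon/2}
\Big(\sum_y\frac{|b_t(y)|^p}{\jb{y-x}^{\varepsilon p/2}}\Big)^{1/p}.
\]
The middle term of \eqref{three} satisfies the same bound with $t=0$. Since
$\varepsilon p/2>d$, the last factor has $\tn\cdot_p$ norm at most $C\tn{b_0}_p$. Applying
\eqref{P3} at each site and summing, we obtain
\begin{equation}\label{stepc}
\tn{\zeta_0-\E\zeta_0}_p\le C\mathcal M_p+C\ell^{-d/2+\varepsilon/2}\,\tn{b_0}_p .
\end{equation}

{\bf(d)} {\it Conclusion.} The estimates \eqref{stepa}, \eqref{stepb} and \eqref{stepc} give
\[
\tn{b_0}_p\le C\ell^{d/2-\varepsilon}(\mathcal M_p+N^{1/p})
+C\ell^{-\varepsilon/2}\,\tn{b_0}_p .
\]
The left-hand side is finite because $\T$ is finite. Choose $\ell$ so that
$C\ell^{-\varepsilon/2}\le1/2$. This choice does not depend on $n$ or $L$, and \eqref{bp}
follows.
\end{proof}

\subsection{Proof of Theorem \ref{mainth}-(1) and (2)}

We estimate the two terms in Proposition \ref{stein}, for $c={\bf 1}_{\Lambda_n}$. Write
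$y_t=KQ_{t,0}J_0$. By \eqref{grad}, $\|J_0\|_{L^4}\le C\sqrt N$. Moreover
$\|y_t\|_2\le Ce^{-t}\|J_0\|_2$.

\smallskip
{\bf(a)} {\it Short memory.} By Lemma \ref{deriv}, the first term is at most $C\sqrt N$.
Lemma \ref{deriv} and Proposition \ref{key} also give $\tn{y_0}_4\le CN^{1/4}$, and
$\tn{b_t}_p\le CN^{1/p}$ for even $p\ge p_0$. From \eqref{forward} and the $\ell^4$ bound in
(A2) we get $\|y_t\|_4\le e^{\kappa^2t}\|y_0\|_4$. Let $1/s=1/2-1/p$. If $p$ is large enough,
interpolation yields
\[
\tn{y_t}_s\le\tn{y_t}_2^{1-4/p}\,\tn{y_t}_4^{4/p}\le Ce^{-t/2}N^{1/s}.
\]
By H\"older's inequality,
\[
\big(\E\big\||y_t||b_t|\big\|_2^2\big)^{1/2}\le\tn{y_t}_s\,\tn{b_t}_p\le Ce^{-t/2}\sqrt N .
\]
Hence $\Delta(S_n)\le C\sqrt N/\sigma_n^2$. This proves (1), and (2) for $q=1$.

\smallskip
{\bf(b)} {\it Rank $q\ge2$.} Choose an even $p\ge\max(p_0,4)$ with $2/p\le1-1/\tau$. The
first term is at most $C\sqrt N\mathcal M_p$. For the second, we use
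\[
\big\||y_t||b_t|\big\|_2\le\|y_t\|_2\|b_t\|_\infty\le Ce^{-t}\|J_0\|_2\,\|b_t\|_p .
\]
By \eqref{bp} and \eqref{hess},
\[
\Delta(S_n)\le C\sigma_n^{-2}\sqrt N\,(\mathcal M_p+N^{1/p})\le CN\sigma_n^{-2}\gamma_n .
\]
This proves (2).\qed

\subsection{Proof of Proposition \ref{dens} and of Theorem \ref{mainth}-(3)}\label{pf3}

In steps (a) and (b) we work under $\mu_L$ with $L$ large, we take $f\in C_c^\infty(\R)$, and
we write $\|f\|^2=\E[f(X_0)^2]$.

\smallskip
{\bf(a)} {\it Smoothing by conditioning.} Let $a=\kappa^{-1/2}$. By (A4), we can write
$X=X'+a\xi$ with $X'=(R-a^2I)^{1/2}z'$, where $(z',\xi)$ has density proportional to
\[
\exp\Big(-\tfrac12\|z'\|_2^2-\tfrac12\|\xi\|_2^2-\sum_xV((DX)_x)\Big).
\]
Let $D$ be supported in $\{|u|\le\ell_0\}$, and set
$Y^x=(Y_{x+u}-aD(u)\xi_x)_{|u|\le\ell_0}$. This vector does not depend on $\xi_x$. Given all
the variables except $\xi_x$, the density of $\xi_x$ is $\nu_{Y^x}$, where
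\[
\nu_y(t)\ \propto\ e^{-\mathcal U(t,y)},\qquad
\mathcal U(t,y)=\tfrac12t^2+\sum_{|u|\le\ell_0}V(y_u+aD(u)t).
\]
By (A1), $\partial_t^2\mathcal U\ge1$, and each derivative of $\mathcal U$ of order at least
two is bounded. Let $t_y$ be the mode of $\nu_y$. Then
\begin{equation}\label{nu}
ce^{-C(t-t_y)^2}\le\nu_y(t)\le Ce^{-(t-t_y)^2/2}.
\end{equation}
The functions $\partial_t\log\nu_y$ and $\nabla_y\log\nu_y$ are centered under $\nu_y$, and
all their $t$-derivatives are bounded. So they are at most $C(1+|t-t_y|)$ in norm, and
\[
|\partial_t^j\nu_y|+|\nabla_y\partial_t^j\nu_y|\le C_j(1+|t-t_y|)^{j+1}\nu_y .
\]
Define $\bar f(s,y)=\int f(s+at)\nu_y(t)\,dt$. Integration by parts in $t$ and the
Cauchy--Schwarz inequality give, for $j\ge0$,
\begin{equation}\label{fbar}
|\partial_s^j\bar f|^2+|\nabla_y\partial_s^j\bar f|^2\le C_j\int f(s+at)^2\nu_y(t)\,dt .
\end{equation}
Since $\E[\partial_s^j\bar f(X_0',Y^0)]=\E[f^{(j)}(X_0)]$, we deduce that
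\begin{equation}\label{i}
|\E[f^{(j)}(X_0)]|\le C_j\|f\| .
\end{equation}

{\bf(b)} {\it Variance bounds.} Suppose that $f$ has rank at least $q$. Then so does
$\bar f$, as a function of $(X'_x,Y^x)$. The proof of the first inequality in \eqref{grad}
used only stationarity, the bound $\nabla^2H\ge I$, and the bounds on the two Gram matrices.
These hold for $(z',\xi)$ and the linear forms $X'_x$ and $Y^x$, with a larger $\kappa$. By
\eqref{P1}, \eqref{grad} and \eqref{fbar}, the variance of
$\sum_{x\in\Lambda_n}\bar f(X'_x,Y^x)$ is at most $CN\|f\|^2$.

The difference $f(X_x)-\bar f(X'_x,Y^x)$ is centered given all the variables except $\xi_x$.
It does not depend on $\xi_y$ when $|x-y|>2\ell_0$. Two such differences are therefore
orthogonal when their distance exceeds $2\ell_0$. Hence
\begin{equation}\label{ii}
\Var T_n\le CN\|f\|^2\qquad\text{if $f$ has rank at least $q$.}
\end{equation}

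For a lower bound, choose $\Lambda'\subset\Lambda_n$ with $|\Lambda'|\ge cN$ and mutual
distances larger than $2\ell_0$. Given all the other variables, the $\xi_x$ with
$x\in\Lambda'$ are independent, with densities $\nu_{Y^x}$. By \eqref{nu}, the conditional
mode of $X_x$ has second moment at most $C$. So, for each $M$ and each $x$, with probability
at least $1/2$ the conditional density of $X_x$ is bounded below on $[-M,M]$ by a constant
depending on $M$. The conditional variance formula gives, with no condition on the rank,
\begin{equation}\label{iii}
\|f\|^2\ge c_M\int_{-M}^Mf^2,\qquad
\Var T_n\ge c_MN\inf_{\lambda\in\R}\int_{-M}^M(f-\lambda)^2 .
\end{equation}

{\bf(c)} {\it Passage to the limit.} The bounds \eqref{i} and \eqref{iii} pass to the
admissible field $X$. So does \eqref{ii}, after the correction made in Section \ref{prep}.

By \eqref{i} and the Riesz theorem, the $j$th distributional derivative of the law of $X_0$
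has a square-integrable density with respect to that law. Hence $X_0$ has a smooth density
$\rho$, which is positive by \eqref{iii}. This proves Proposition \ref{dens}.

Let $f\in L^2(\rho)$ have rank at least $q$, and let $f_k\in C_c^\infty(\R)$ converge to $f$
in $L^2(\rho)$. With $\chi_i$ as in \eqref{dual}, the functions
\[
f_k-\sum_{i<q}\E[f_k(X_0)h_i(X_0)]\,\chi_i
\]
have rank at least $q$ and also converge to $f$. Thus \eqref{ii} and \eqref{iii} extend to
$f$. If $f$ is not constant, a large $M$ in \eqref{iii} gives $\sigma_n^2\ge c_fN$.

\smallskip
{\bf(d)} {\it Conclusion.} Let $\tilde f$ have rank at least $q$, with $[\tilde f]_q<\infty$,
and define $\tilde T_n,\tilde\sigma_n,\tilde S_n$ accordingly. By \eqref{ii},
\[
\epsilon:=\|T_n-\tilde T_n\|_{L^2}/\sigma_n\le C_f\|f-\tilde f\|_{L^2(\rho)} .
\]
If $\epsilon\ge1/2$, then $d_W(S_n,Z)\le2\le4\epsilon$. Otherwise
$\tilde\sigma_n\ge\sigma_n/2$ and $\|S_n-\tilde S_n\|_{L^2}\le2\epsilon$. Part (2), applied
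to $\tilde f$, then gives
\[
d_W(S_n,Z)\le2\epsilon+C_f[\tilde f]_q^2\gamma_n .
\]
This proves (3).\qed

\subsection{Proof of Proposition \ref{sharp}}

We first work under $\mu_L$, with $f\in C_c^\infty(\R)$. Let $a\in\HH$ be a unit vector and
$w=R^{1/2}a$. Integrating by parts $q$ times in the direction $a$, we get
\[
\E[f^{(q)}(X_0)]\sum_{x\in\Lambda_n}w_x^q=\E[\partial_a^qT_n]
=(-1)^q\,\E\big[T_n\,e^H\partial_a^qe^{-H}\big].
\]
The variable $e^H\partial_a^qe^{-H}$ is a fixed polynomial in $\partial_aH,\dots,\partial_a^qH$.
For $j\ge2$ we have $|\partial_a^jH|\le1+C\|Ka\|_j^j\le C$. The variable $\partial_aH$ is
centered and has a bounded gradient, so its moments are bounded by \eqref{P1}. By the
Cauchy--Schwarz inequality,
\[
\sigma_n\ge c\,\Big|\E[f^{(q)}(X_0)]\sum_{x\in\Lambda_n}w_x^q\Big| .
\]
Choose $a$ proportional to $R^{1/2}{\bf 1}_{\Lambda_n}$. Then
$w=R{\bf 1}_{\Lambda_n}/\langle{\bf 1}_{\Lambda_n},R{\bf 1}_{\Lambda_n}\rangle^{1/2}$ is
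non-negative, and
\[
\sum_{x\in\Lambda_n}w_x=\langle{\bf 1}_{\Lambda_n},R{\bf 1}_{\Lambda_n}\rangle^{1/2}
\ge cNn^{-\alpha/2}.
\]
Jensen's inequality gives $\sum_{x\in\Lambda_n}w_x^q\ge cNn^{-q\alpha/2}$. Letting
$L\to\infty$, we obtain
\[
\sigma_n\ge c\,|\E[f(X_0)h_q(X_0)]|\,N^{1-q\alpha/(2d)} .
\]
For fixed $n$ both sides are continuous in $f\in L^2(\rho)$, and the result follows.\qed

\end{document}
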